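\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of global well-posedness for the two-dimensional\\ Keller-Segel-Euler system of consumption type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J. Na proved that the Keller-Segel-Euler system of consumption type in $\R^2$ has global smooth solutions when the initial oxygen concentration is small in $L^\infty$. We give a short proof of this theorem, including the local theory. Freezing the cell density in the gravity and consumption terms makes the system triangular. The resulting solution map gains two derivatives, and one weighted energy identity bounds its values in $L^2_tH^1_x$ independently of the nonnegative frozen density. Hence its iterates converge on every finite time interval. The proof also lowers the required regularity and gives an explicit smallness threshold.
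\end{abstract}

\section{Introduction}
Aerobic bacteria suspended in a fluid swim up the gradient of the oxygen that they consume. The fluid carries both bacteria and oxygen, and the weight of the bacteria drives the fluid. Tuval et al.\ \cite{Tuval05} modeled this by coupling a system of Keller-Segel type to the Navier-Stokes equations. With constant sensitivity, linear consumption and no viscosity, their model becomes
\begin{equation}\label{KSE}\tag{KS-E}
\left\{
\begin{aligned}
&\partial_t\rho+u\cdot\nabla\rho=\nu_\rho\Delta\rho-\nabla\cdot(\rho\nabla c),\\
&\partial_t c+u\cdot\nabla c=\nu_c\Delta c-\rho c,\\
&\partial_t u+u\cdot\nabla u+\nabla p=\rho\nabla\phi,\qquad \nabla\cdot u=0,\\
&(\rho,c,u)|_{t=0}=(\rho_0,c_0,u_0),
\end{aligned}
\right.
\end{equation}
which we pose in $\R^2$. The unknowns are the cell density $\rho$, the oxygen concentration $c$, the velocity $u$ and the pressure $p$. The potential $\phi=\phi(x)$ and the constants $\nu_\rho,\nu_c>0$ are given. Our purpose is to simplify the proof of the global well-posedness theorem of Na \cite{Na}.

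\subsection{Previous works}
\textbf{Viscous fluids.}
Winkler \cite{W12} obtained global classical solutions for large data in bounded convex planar domains. Ahn, Kang and Lee \cite{AKL26} recently treated general sensitivities and consumption rates, in the plane and in bounded domains. The small-oxygen theory rests on estimates for weighted integrals $\int\rho^q\psi(c)$. These were used by Tao \cite{Tao11} in the absence of a fluid, and by Chae, Kang and Lee \cite{CKL14} for the Navier-Stokes coupling.

\medskip
\noindent\textbf{Inviscid fluids.}
Na \cite{Na} solves \eqref{KSE} by letting the viscosity tend to zero in the global solutions of \cite{CKL14}. The uniform bounds come from a weighted estimate, a De Giorgi argument for $\norm{\rho}_{L^\infty}$, coupled $L^2$ and $W^{1,q}$ estimates closed by the Br\'ezis-Wainger inequality, and heat kernel estimates for $\nabla\rho$ and $\nabla^2c$ in $L^\infty$. Hou \cite{Hou26} proves a bounded-domain analogue, with Robin conditions, data in $H^2\times H^2\times H^3$ and threshold $1/48$ for unit diffusivities. That proof avoids artificial viscosity. It goes through a blow-up criterion based on $L^r$ estimates, semigroup bounds, maximal $L^p$ regularity and Br\'ezis-Gallouet-Wainger inequalities, and Hou remarks that the criterion may be adapted to $\R^2$. Cobb \cite{Cobb26} allows large data of critical regularity for a different system, in which $\rho-\rho^3$ is added to the right-hand side of the density equation.

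\medskip
\noindent\textbf{The Boussinesq system.}
When $c_0=0$ and $\phi=x_2$, \eqref{KSE} is the inviscid Boussinesq system with heat diffusion. Chae \cite{C06} proved its global regularity, starting from the observation that the dissipation of $\rho$ bounds the vorticity in $L^2$. We use this observation as well.

\subsection{Main results and Discussion}
Throughout, $m\ge2$ is a real number and
\begin{equation}\label{data}
\left\{
\begin{aligned}
&(\rho_0,c_0,u_0)\in H^m\times H^{m+1}\times H^{m+1},\qquad \rho_0,c_0\ge0,\qquad \nabla\cdot u_0=0,\\
&\partial^\alpha\phi\in L^\infty\quad\text{for }1\le|\alpha|\le m+2.
\end{aligned}
\right.
\end{equation}
A \emph{solution on $[0,T]$} is a solution of \eqref{KSE} such that
\begin{equation}\label{class}
(\rho,c,u)\in C([0,T];H^m\times H^{m+1}\times H^{m+1}),\qquad
(\nabla\rho,\nabla c)\in L^2(0,T;H^m\times H^{m+1}).
\end{equation}

\begin{theorem}[Local well-posedness]\label{thm:local}
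Under \eqref{data}, there is $T_{loc}>0$ such that \eqref{KSE} has exactly one solution on $[0,T_{loc}]$. It satisfies $\rho,c\ge0$.
\end{theorem}

\begin{theorem}[Global well-posedness]\label{thm:global}
Assume \eqref{data} and
\begin{equation}\label{small}
\norm{c_0}_{L^\infty}\le\delta_0:=\tfrac14\min\{\nu_\rho,\nu_c\}.
\end{equation}
Then \eqref{KSE} has exactly one solution on $[0,T]$ for every $T>0$. In particular, the solution of Theorem \ref{thm:local} is global.
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{Na}, where $m>3$. We do not optimize $\delta_0$, and we make no claim of global existence for large $c_0$.

Both theorems come from one iteration. Given a function $\sigma(x,t)$, we solve the following equations one after another, with initial data $u_0$, $c_0$ and $\rho_0$:
\begin{subequations}\label{tri}
\begin{align}
&\partial_t u+u\cdot\nabla u+\nabla p=\sigma\nabla\phi,\qquad\nabla\cdot u=0,\label{tri-u}\\
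&\partial_t c+u\cdot\nabla c+\sigma c=\nu_c\Delta c,\label{tri-c}\\
&\partial_t\rho+(u+\nabla c)\cdot\nabla\rho+(\Delta c)\rho=\nu_\rho\Delta\rho.\label{tri-rho}
\end{align}
\end{subequations}
We set $\Phi\sigma:=\rho$, so that \eqref{KSE} becomes $\Phi\rho=\rho$. The first equation is the Euler equation with a prescribed force. The other two are linear and have the same form, so one lemma handles both. The proof rests on two facts.
\begin{enumerate}
\item The map $\Phi$ gains two derivatives, as far as the initial data allow. Starting at $s=1$, bounds pass along the chain
\[
\sigma\in L^2_tH^s\ \Longrightarrow\ u\in L^\infty_tH^s\ \Longrightarrow\ c\in L^\infty_tH^{s+1}\cap L^2_tH^{s+2}\ \Longrightarrow\ \Phi\sigma\in L^2_tH^{s+2}.
\]
\item Under \eqref{small}, $\Phi\sigma$ is bounded in $L^2_tH^1$ uniformly over \emph{all} $\sigma\ge0$.
\end{enumerate}
The iterates are therefore bounded at top order on any $[0,T]$, and an $L^2$ estimate for differences makes them converge there. We need no viscous problem, compactness argument, De Giorgi argument, $W^{1,q}$ estimate, Br\'ezis-Wainger inequality or heat kernel bound, and we quote no result about chemotaxis. The only logarithmic inequality is the classical one for the Euler equation, which \cite{Na} also needs.

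The second fact is the weighted estimate of \cite{Tao11,CKL14}, here with a quadratic weight. It appears with the weight $e^{12c^2}$ in \cite{Na}, where it prepares the De Giorgi argument. Freezing unknowns is a standard way to construct local solutions, and a bootstrap that passes repeatedly through the gravity term is used, in other spaces, in \cite{Cobb26}. The simplification comes from noticing that the weighted estimate survives the freezing, and that its dissipation term alone starts the chain above.

\subsection*{Notation}
All spatial norms and integrals are over $\R^2$. We abbreviate $L^q(0,T;X)$ to $L^qX$ and put
\[
E^s:=C([0,T];H^s)\cap L^2H^{s+1},\qquad \mathcal X:=C([0,T];L^2)\cap L^2H^{m+1}.
\]
The space $E^s(I)$ is defined in the same way on a time interval $I$. We write $\mathbb P$ for the Leray projection, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\omega=\nabla^\perp\cdot u$. Constants $C$, and those implicit in $\lesssim$, may depend on the Sobolev indices, $\nu_\rho$, $\nu_c$, $\phi$, the initial data and an upper bound for $T$. A constant $C(R)$ may also depend on an upper bound for $R$.

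\section{Local well-posedness}\label{sec:local}
In this section $T>0$ is arbitrary and $c_0$ need not be small. We reduce both theorems to a bound in $L^2H^1$, using three classical facts.

The first is the product estimate
\begin{equation}\label{product}
\norm{fg}_{H^s}\lesssim\norm{f}_{H^s}\norm{g}_{H^r}\qquad(0\le s\le r,\quad r>1),
\end{equation}
which follows by interpolation between $s=0$ and $s=r$.

The second is the \emph{local} theory of the Euler equation; see \cite{K72,KP88}, or \cite{D10} with constant density for the class of forces used here. Let $s>2$, and let $u_0\in H^s$ and $f\in L^1H^s\cap C([0,T];L^2)$ be divergence free. Then $\partial_tu+\mathbb P(u\cdot\nabla u)=f$, $u(0)=u_0$, has a unique maximal solution that is continuous with values in $H^s$. This solution exists on all of $[0,T]$ unless its $H^s$ norm is unbounded, and it satisfies
\begin{equation}\label{KP}
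\norm{u(t)}_{H^s}\lesssim\norm{u_0}_{H^s}+\norm{f}_{L^1H^s}+\int_0^t\norm{\nabla u}_{L^\infty}\norm{u}_{H^s}\,d\tau.
\end{equation}

The third is the Beale-Kato-Majda inequality \cite{BKM84,KP88}: for $s>2$ and divergence-free $u\in H^s$,
\begin{equation}\label{BKM}
\norm{\nabla u}_{L^\infty}\lesssim\big(1+\norm{u}_{H^1}+\norm{\omega}_{L^\infty}\big)\log\big(e+\norm{u}_{H^s}\big).
\end{equation}

We begin with the usual vorticity argument for the planar Euler equation.

\begin{lemma}\label{lem:euler}
For $\sigma\in\mathcal X$, equation \eqref{tri-u} has a unique solution $u\in C([0,T];H^{m+1})$ with $u(0)=u_0$. If $s=1$ or $2<s\le m+1$, then $\norm{u}_{L^\infty H^s}\le C(\norm{\sigma}_{L^2H^s})$.
\end{lemma}
\begin{proof}
The force $f=\mathbb P(\sigma\nabla\phi)\in C([0,T];L^2)$ is divergence free and has curl $\nabla^\perp\sigma\cdot\nabla\phi$. Since $\nabla\phi\in W^{\lfloor m\rfloor+1,\infty}$ is a multiplier of $H^r$ for $0\le r\le m$,
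\[
\norm{f}_{H^s}^2=\norm{f}_{H^{s-1}}^2+\norm{\nabla^\perp\sigma\cdot\nabla\phi}_{H^{s-1}}^2\lesssim\norm{\sigma}_{H^s}^2\qquad(1\le s\le m+1).
\]
Let $u$ be the maximal $H^{m+1}$ solution. The energy identity and the equation $\partial_t\omega+u\cdot\nabla\omega=\nabla^\perp\sigma\cdot\nabla\phi$ give
\[
\norm{u(t)}_{L^2}\le\norm{u_0}_{L^2}+C\norm{\sigma}_{L^1L^2},\qquad
\norm{\omega(t)}_{L^q}\le\norm{\omega_0}_{L^q}+C\norm{\nabla\sigma}_{L^1L^q}\quad(q=2,\infty).
\]
Taking $q=2$ proves the bound for $s=1$. For $s>2$ we also take $q=\infty$ and use $H^{s-1}\hookrightarrow L^\infty$. By \eqref{KP} and \eqref{BKM}, the function $y=e+\norm{u}_{H^s}$ then satisfies
\[
y(t)\le K+K\int_0^ty\log y\,d\tau,\qquad K=C(\norm{\sigma}_{L^2H^s}).
\]
Hence $\log y(t)\le e^{Kt}\log K$. The case $s=m+1$ shows that $u$ exists on $[0,T]$.
\end{proof}

The next lemma covers both \eqref{tri-c} and \eqref{tri-rho}.

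\begin{lemma}\label{lem:heat}
Let $\nu\in\{\nu_\rho,\nu_c\}$, $s\ge1$, $h_0\in H^{s+1}$ and $\norm{v}_{L^\infty H^s}+\norm{a}_{L^2H^s}\le R$. Then
\begin{equation}\label{linear}
\partial_th+v\cdot\nabla h+ah=\nu\Delta h,\qquad h(0)=h_0,
\end{equation}
has a unique solution $h\in E^{s+1}$, and $\norm{h}_{E^{s+1}}\le C(R)\norm{h_0}_{H^{s+1}}$.
\end{lemma}
\begin{proof}
On an interval $I=[t_0,t_1]$ of length at most $1$, the energy estimate for $\partial_th-\nu\Delta h=g$ reads
\[
\norm{h}_{E^{s+1}(I)}\le C_0\big(\norm{h(t_0)}_{H^{s+1}}+\norm{g}_{L^2(I;H^s)}\big).
\]
By \eqref{product}, $\norm{v\cdot\nabla h+ah}_{H^s}\lesssim\norm{v}_{H^s}\norm{h}_{H^{s+3/2}}+\norm{a}_{H^s}\norm{h}_{H^{s+1}}$. Since $\norm{h}_{H^{s+3/2}}^2\le\norm{h}_{H^{s+1}}\norm{h}_{H^{s+2}}$, it follows that
\[
\norm{v\cdot\nabla h+ah}_{L^2(I;H^s)}\le C_1\big(R|I|^{1/4}+\norm{a}_{L^2(I;H^s)}\big)\norm{h}_{E^{s+1}(I)}.
\]
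Cut $[0,T]$ into at most $C(R)$ such intervals, on each of which the last bracket is at most $1/(2C_0C_1)$. On each of them in turn, the contraction principle gives a unique solution of \eqref{linear}, with $\norm{h}_{E^{s+1}(I)}\le2C_0\norm{h(t_0)}_{H^{s+1}}$.
\end{proof}

We can now define $\Phi$ on $\mathcal X$. Given $\sigma\in\mathcal X$, Lemma \ref{lem:euler} provides $u$. Lemma \ref{lem:heat} with $s=m$ and $(v,a)=(u,\sigma)$ provides $c$. The same lemma with $s=m-1$ and $(v,a)=(u+\nabla c,\Delta c)$ provides $\rho=\Phi\sigma$. Moreover,
\begin{equation}\label{top}
\norm{u}_{L^\infty H^{m+1}}+\norm{c}_{E^{m+1}}+\norm{\rho}_{E^m}\le C(\norm{\sigma}_{L^2H^{m+1}}).
\end{equation}
Thus $\Phi$ maps $\mathcal X$ into $E^m\subset\mathcal X$, and its fixed points correspond exactly to the solutions in the class \eqref{class}. As $m\ge2$, \eqref{top} controls $\rho,c,\nabla c,u,\nabla u$ in $L^\infty L^\infty$, and the equations give $\partial_t\rho,\partial_tc,\partial_tu\in L^2L^2$. This justifies the energy computations below.

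The maximum principle gives
\begin{equation}\label{signs}
\rho\ge0,\qquad c\ge0,\qquad\text{and}\qquad c\le\norm{c_0}_{L^\infty}\ \text{ if }\sigma\ge0.
\end{equation}
Indeed, in both uses of \eqref{linear} we have $v\in L^\infty L^\infty$ and $a\in L^2L^\infty$. Testing with $h_-=\min\{h,0\}$ gives $\frac{d}{dt}\norm{h_-}_{L^2}^2\lesssim(\norm{v}_{L^\infty}^2+\norm{a}_{L^\infty})\norm{h_-}_{L^2}^2$, so $h_-=0$. If $\sigma\ge0$, testing \eqref{tri-c} with $(c-\norm{c_0}_{L^\infty})_+$ shows that the $L^2$ norm of this function does not increase, so it remains zero.

\begin{lemma}[Gain of two derivatives]\label{lem:gain}
Let $\sigma\in\mathcal X$, let $s=1$ or $2<s\le m+1$, and put $r=\min\{s,m-1\}$. Then
\[
\norm{\Phi\sigma}_{L^\infty H^{r+1}}+\norm{\Phi\sigma}_{L^2H^{r+2}}\le C(\norm{\sigma}_{L^2H^s}).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:euler}, $(u,\sigma)$ is bounded in $L^\infty H^r\times L^2H^r$, so Lemma \ref{lem:heat} bounds $c$ in $E^{r+1}$. Then $(u+\nabla c,\Delta c)$ is also bounded in $L^\infty H^r\times L^2H^r$, so Lemma \ref{lem:heat} bounds $\rho$ in $E^{r+1}$.
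\end{proof}

\begin{lemma}\label{lem:diff}
If $\sigma,\sigma'\in\mathcal X$ are nonnegative and have norm at most $R$ in $L^2H^{m+1}$, then
\[
\norm{(\Phi\sigma-\Phi\sigma')(t)}_{L^2}^2\le C(R)\int_0^t\norm{\sigma-\sigma'}_{L^2}^2\,d\tau\qquad(0\le t\le T).
\]
\end{lemma}
\begin{proof}
Let primes mark the solution of \eqref{tri} associated with $\sigma'$, and write $\tilde\sigma=\sigma-\sigma'$, $\tilde u=u-u'$, and so on. Then $\tilde u,\tilde c,\tilde\rho$ vanish at $t=0$ and satisfy
\begin{align*}
(\partial_t+u\cdot\nabla)\tilde u+\nabla\tilde p&=\tilde\sigma\nabla\phi-\tilde u\cdot\nabla u',\\
(\partial_t+u\cdot\nabla-\nu_c\Delta+\sigma)\tilde c&=-\tilde\sigma c'-\tilde u\cdot\nabla c',\\
(\partial_t+u\cdot\nabla-\nu_\rho\Delta)\tilde\rho&=-\nabla\cdot(\tilde\rho\nabla c+\rho'\nabla\tilde c+\rho'\tilde u).
\end{align*}
By \eqref{top}, the coefficients $\nabla u',c',\nabla c',\nabla c,\rho'$ are bounded by $C(R)$. Testing with $\tilde u,\tilde c,\tilde\rho$ and using $\sigma\ge0$, we get
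\begin{align*}
\frac{d}{dt}\big(\norm{\tilde u}_{L^2}^2+\norm{\tilde c}_{L^2}^2\big)+2\nu_c\norm{\nabla\tilde c}_{L^2}^2&\le C(R)\big(\norm{\tilde u}_{L^2}^2+\norm{\tilde c}_{L^2}^2+\norm{\tilde\sigma}_{L^2}^2\big),\\
\frac{d}{dt}\norm{\tilde\rho}_{L^2}^2&\le C(R)\big(\norm{\tilde\rho}_{L^2}^2+\norm{\nabla\tilde c}_{L^2}^2+\norm{\tilde u}_{L^2}^2\big).
\end{align*}
Apply Gr\"onwall's inequality to the first line and then to the second.
\end{proof}

Define the iterates $\sigma_0=0$ and $\sigma_{n+1}=\Phi\sigma_n$. They are nonnegative by \eqref{signs}.

\begin{proposition}\label{prop}
If $\sup_n\norm{\sigma_n}_{L^2H^1}<\infty$, then \eqref{KSE} has exactly one solution on $[0,T]$, and $\rho,c\ge0$.
\end{proposition}
\begin{proof}
\textbf{Step 1. Existence.}
Let $s=1$ or $2<s\le m+1$. By Lemma \ref{lem:gain}, if $(\sigma_n)$ is bounded in $L^2H^s$, then it is bounded in $L^2H^{\min\{s+2,m+1\}}$. Starting from $s=1$, finitely many applications give $R:=\sup_n\norm{\sigma_n}_{L^2H^{m+1}}<\infty$. Iterating Lemma \ref{lem:diff}, we obtain
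\[
\norm{\sigma_{n+1}-\sigma_n}_{L^\infty L^2}^2\le\frac{(C(R)T)^n}{n!}\norm{\sigma_1}_{L^\infty L^2}^2.
\]
So $\sigma_n$ converges in $C([0,T];L^2)$ to some $\rho\ge0$, and $\norm{\rho}_{L^2H^{m+1}}\le R$ by lower semicontinuity. Lemma \ref{lem:diff}, applied to $\sigma_n$ and $\rho$, gives $\Phi\sigma_n\to\Phi\rho$. Hence $\Phi\rho=\rho$, and the associated triple solves \eqref{KSE} and satisfies \eqref{class} and \eqref{signs}.

\smallskip
\noindent\textbf{Step 2. Uniqueness.}
The densities of two solutions are fixed points of $\Phi$, hence nonnegative by \eqref{signs}. They coincide by Lemma \ref{lem:diff} and Gr\"onwall's inequality, and the density determines $u$ and $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Lemma \ref{lem:gain} with $s=1$, there is $K\ge1$ such that $\norm{\Phi\sigma}_{L^\infty H^2}\le K$ whenever $T\le1$ and $\norm{\sigma}_{L^2H^1}\le1$. For $T=T_{loc}:=K^{-2}$ this implies $\norm{\Phi\sigma}_{L^2H^1}\le1$. By induction, $\norm{\sigma_n}_{L^2H^1}\le1$ for all $n$, and Proposition \ref{prop} applies.
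\end{proof}

\section{Global well-posedness}\label{sec:global}
It remains to bound the iterates in $L^2H^1$ for arbitrary $T$. This is the only place where \eqref{small} is used.

\begin{lemma}\label{lem:weight}
Assume \eqref{small}. For every nonnegative $\sigma\in\mathcal X$, the function $\rho=\Phi\sigma$ satisfies
\[
\norm{\rho(t)}_{L^2}^2+\nu_\rho\int_0^t\norm{\nabla\rho}_{L^2}^2\,d\tau\le2\norm{\rho_0}_{L^2}^2\qquad(0\le t\le T).
\]
\end{lemma}
\begin{proof}
Put $w=\nu_\rho\nu_c+c^2$, $A=\nabla\rho$ and $B=\rho\nabla c$, so that \eqref{tri-rho} reads $(\partial_t+u\cdot\nabla)\rho=\nabla\cdot(\nu_\rho A-B)$. Multiply this equation by $w\rho$, multiply \eqref{tri-c} by $c\rho^2$, add and integrate. The transport terms add up to $\frac12\int u\cdot\nabla(w\rho^2)=0$, and therefore
\begin{align*}
\frac12\frac{d}{dt}\int w\rho^2+\int\sigma c^2\rho^2
&=-\int(wA+2cB)\cdot(\nu_\rho A-B)-\nu_c\int\big(2cA\cdot B+|B|^2\big)\\
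&=-\int\Big[\nu_\rho w|A|^2-\big(w-2(\nu_\rho+\nu_c)c\big)A\cdot B+(\nu_c-2c)|B|^2\Big].
\end{align*}
By \eqref{signs} we have $0\le c\le\delta_0$, so $2c\le\nu_c/2$ and $c^2\le2(\nu_\rho+\nu_c)c\le\nu_\rho\nu_c$. In particular, $0\le w-2(\nu_\rho+\nu_c)c\le\nu_\rho\nu_c$. The square bracket is thus at least
\[
\nu_\rho^2\nu_c|A|^2-\nu_\rho\nu_c|A||B|+\frac{\nu_c}{2}|B|^2
=\frac{\nu_\rho^2\nu_c}{2}|A|^2+\frac{\nu_c}{2}\big(\nu_\rho|A|-|B|\big)^2.
\]
Since $\sigma\ge0$, we conclude that
\[
\frac{d}{dt}\int w\rho^2+\nu_\rho^2\nu_c\int|\nabla\rho|^2\le0.
\]
Integrate in time and use $\nu_\rho\nu_c\le w\le2\nu_\rho\nu_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Fix any $T>0$. The iterates $\sigma_n$ are nonnegative, so Lemma \ref{lem:weight} bounds them in $L^2H^1$. Proposition \ref{prop} gives a unique solution on $[0,T]$. By uniqueness, the solutions for different $T$ agree on their common intervals and extend the solution of Theorem \ref{thm:local}.
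\end{proof}

\end{document}
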